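\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\EE}{\mathrm{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Cremona transformations of minimal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical degree of a birational map of the projective plane is either equal to $1$ or at least Lehmer's number, by results of McMullen and of Blanc and Cantat. We classify the maps which attain this bound, in every characteristic. Over a perfect field, their conjugacy classes correspond bijectively to the roots $\delta$ of Lehmer's polynomial in that field such that $\delta^2\neq-1$. In particular the bound is attained over every algebraically closed field, but not over $\QQ$. In characteristic zero we also classify the maps with the second smallest dynamical degree.
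\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field and let $\Bir(\PP^2_k)$ be the group of birational maps of the projective plane over $k$. The dynamical degree of an element $f$ of this group is $\lambda(f)=\lim(\deg f^n)^{1/n}$. It depends only on the conjugacy class of $f$, and its logarithm is the algebraic entropy of $f$. Diller and Favre \cite{DF} proved that $\lambda(f)$ is $1$, a Pisot number or a Salem number. The smallest known Salem number is Lehmer's number $\lambda_{10}\simeq1.17628$, the largest root of
\[
S_1(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 .
\]
It is the first term of an increasing sequence $\lambda_{10}<\lambda_{11}\simeq1.23039<\cdots$, where $\lambda_n$ is the spectral radius of a Coxeter element of the Weyl group of type $\EE_n$.

\medskip

Bedford and Kim \cite{BK1,BK2} and McMullen \cite{Mc3} realized each $\lambda_n$ by automorphisms of complex rational surfaces. The first of these examples are extremal:

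\begin{theoreme}[\cite{Mc3}, {\cite[Cor. 2.7]{BC}}]\label{gap}
If $f$ is in $\Bir(\PP^2_k)$ and $\lambda(f)>1$, then $\lambda(f)\geq\lambda_{10}$. The bound is attained if $k$ is algebraically closed of characteristic zero.
\end{theoreme}

This leaves two questions: which maps attain the bound, and over which fields do they exist? The closest earlier results are those of Bedford and Kim on the complex maps
\[
f_{a,b}(x,y)=\Big(y,\frac{y+a}{x+b}\Big).
\]
They show that exactly ten members of this family realize the Coxeter element of type $\EE_{10}$, namely those with
\begin{equation}\label{bk}
a=\frac{t-t^3-t^4}{(1+t)^2},\qquad b=\frac{1-t^5}{t^2+t^3},\qquad S_1(t)=0,
\end{equation}
and they relate the family to general realizations of Coxeter elements \cite[Cor. 3.4, Prop. B.1, Th. 8.7]{BK2}. For Enriques surfaces the analogous questions have been answered. Oguiso \cite{Og} excluded Lehmer's number over $\CC$. Martin, Mezzedimi and Veniani \cite{MMV} excluded it in odd characteristic, and proved that it occurs on exactly one Enriques surface in characteristic $2$.

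\medskip

We answer both questions for the plane, with no assumption on the map or on the characteristic. Let us call \emph{eigenform} of $f$ a nonzero rational $2$-form $\eta$ such that $f^*\eta=\delta\eta$ for a constant $\delta$. When $\eta$ exists and is unique up to a scalar, we denote this constant by $\delta(f)$. It is invariant under conjugacy.

\begin{theoreme}\label{main}
Let $k$ be an algebraically closed field. Every $f$ in $\Bir(\PP^2_k)$ with $\lambda(f)=\lambda_{10}$ is conjugate to an automorphism of the plane blown up at ten (possibly infinitely near) points of a cuspidal cubic. It has an eigenform, unique up to a scalar. The map $f\mapsto\delta(f)$ induces a bijection
\[
\{f\in\Bir(\PP^2_k)\mid\lambda(f)=\lambda_{10}\}\big/\text{conjugacy}\ \longrightarrow\ \{\delta\in k\mid S_1(\delta)=0,\ \delta^2\neq-1\}.
\]
Thus there are eight conjugacy classes in characteristics $3$ and $36497$, and ten in all other characteristics.
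\end{theoreme}

Over $\CC$, the theorem says that the maps (\ref{bk}) are, up to conjugacy, the only Cremona transformations of minimal positive entropy. The method also applies to the next dynamical degree, which does not belong to the sequence $(\lambda_n)$. Let $\lambda'\simeq1.21639$ be the largest root of
\[
S_2(x)=x^{10}-x^6-x^5-x^4+1 .
\]
We treat this value in characteristic zero only.

\begin{theoreme}\label{second}
Let $k$ be algebraically closed of characteristic zero. The only dynamical degree strictly between $\lambda_{10}$ and $\lambda_{11}$ is $\lambda'$. Every map of dynamical degree $\lambda'$ has an eigenform, unique up to a scalar, and $f\mapsto\delta(f)$ induces a bijection between the conjugacy classes of these maps and the roots of $S_2$. Hence exactly twenty conjugacy classes of $\Bir(\PP^2_k)$ satisfy $1<\lambda(f)<\lambda_{11}$.
\end{theoreme}

These classifications descend to smaller fields, and show that the size of the gap in Theorem \ref{gap} depends on the arithmetic of $k$.

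\begin{theoreme}\label{fields}
Let $k$ be any field.
\begin{itemize}
\item[(i)] There is an element of $\Bir(\PP^2_k)$ of dynamical degree $\lambda_{10}$ if and only if $k$ contains a root $\delta$ of $S_1$ with $\delta^2\neq-1$. If $k$ is perfect, the conjugacy classes of such elements correspond bijectively to these roots.
\item[(ii)] If $k$ has characteristic zero, the conjugacy classes of dynamical degree $\lambda'$ correspond bijectively to the roots of $S_2$ in $k$.
\end{itemize}
In particular, over a number field whose degree is not a multiple of $10$, every dynamical degree larger than $1$ is at least $\lambda_{11}$.
\end{theoreme}

Let us describe the strategy. Using \cite{BC} and McMullen's inequality for Coxeter groups, we first reduce to an automorphism $f$ of a blowup $X$ of ten points, with a known action on $\Pic(X)$. The main step is to produce an anticanonical curve. Such a curve cannot be expected in general: Bedford and Kim found automorphisms of dynamical degree $\lambda_{14}$ with no invariant curve at all \cite[Th. 4.2]{BK2}.

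Suppose that $|-K_X|$ is empty. Since $K_X^2=-1$, the line bundles $-K_X$ and $2K_X$ have no cohomology, and the coherent Lefschetz formula gives four relations between the multipliers at the fixed points. When the entropy is small there are so few fixed points that these relations determine the multipliers, which turn out to be roots of unity. An iterate of $f$ then has more fixed points, counted with multiplicity, than its Lefschetz number allows. The use of the Lefschetz formula to compute multipliers goes back to McMullen \cite{Mc2}. Here we apply it on the whole fixed scheme, so that multiple fixed points and small characteristics need no separate treatment in Theorem \ref{main}.

Once the anticanonical curve is available, we follow the approach by periods of Looijenga, Harbourne and McMullen \cite{Lo,Ha,Mc3}. In positive characteristic the surface contains $(-2)$-curves, and these are responsible for the condition $\delta^2\neq-1$.

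\section{Birational maps of small dynamical degree}

Until \S\ref{descent}, the field $k$ is algebraically closed. Surfaces are smooth and projective.

\subsection{Automorphisms and Weyl groups}\label{weyl}

Let $X$ be obtained from $\PP^2$ by blowing up successively $n\geq10$ points $p_1,\ldots,p_n$. The class $e_0$ of a line and the classes $e_1,\ldots,e_n$ of the total exceptional divisors form a basis of $\Pic(X)$. A basis obtained in this way is called \emph{geometric}. Put
\[
\alpha_0=e_0-e_1-e_2-e_3,\qquad\alpha_i=e_i-e_{i+1}\quad(1\leq i\leq n-1).
\]
These \emph{simple roots} form a basis of the lattice $\EE_n=K_X^\perp$. The reflections $r_i(v)=v+(v\cdot\alpha_i)\alpha_i$ generate the Weyl group $W_n$. A \emph{root} is an element of the $W_n$-orbit of a simple root. Every root is \emph{positive} or \emph{negative}, according to the common sign of its coordinates in the basis $(\alpha_i)$. The coordinate of $v$ along $\alpha_0$ is $e_0\cdot v$.

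A \emph{marking} of $X$ is the image of a geometric basis by an element of $W_n$. Each marking has its own simple and positive roots. We will use the following results.

\begin{itemize}
\item A Cremona transformation $f$ with $1<\lambda(f)<1.32$ is conjugate to an automorphism of a rational surface, and $\lambda(f)$ is a Salem number \cite[Th. A, Cor. 2.7]{BC}.
\item If $f$ is an automorphism of a rational surface $X$ with $\lambda(f)>1$, then $X$ is a blowup of $\PP^2$ at $n\geq10$ points and $f_*$ lies in $W_n$ (\cite{Na}, \emph{see} \cite[\S2.5]{BC}). There are nef real classes $\theta_+$, $\theta_-$ with $f_*\theta_\pm=\lambda(f)^{\pm1}\theta_\pm$ and $\theta_+\cdot\theta_->0$.
\item If an element of $W_m$, $m\geq10$, is not conjugate into a subgroup generated by a proper subset of the $r_i$, then its spectral radius is at least $\lambda_m$ \cite[\S4]{Mc1}.
\item The only Salem numbers of degree at most $10$ which are smaller than $\lambda_{11}$ are $\lambda_{10}$ and $\lambda'$, with minimal polynomials $S_1$ and $S_2$ \cite{FGR}.
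\item The lattice $\EE_{10}$ is unimodular of signature $(1,9)$, its isometry group is $\{\pm1\}\times W_{10}$, and all its vectors of square $-2$ are roots \cite{Vi}.
\end{itemize}

\subsection{Reduction to ten points}

\begin{pro}\label{ten}
Let $f$ be in $\Bir(\PP^2_k)$, with $1<\lambda(f)<\lambda_{11}$. Then $f$ is conjugate to an automorphism of a blowup $X$ of $\PP^2$ at ten points, and the characteristic polynomial of $f_*$ on $\EE_{10}$ is $S_1$ or $S_2$.
\end{pro}

\begin{proof}
Realize $f$ as an automorphism of a surface $X$ whose Picard number $n+1$ is as small as possible. Choose a set of simple reflections, minimal for inclusion, such that $f_*$ is conjugate into the subgroup they generate. After a change of marking, $f_*$ lies in this subgroup. Since $\lambda(f)>1$, one component of the corresponding diagram is neither finite nor affine, so it is $\{\alpha_0,\ldots,\alpha_{m-1}\}$ with $m\geq10$. Thus $f_*$ is the product of an element of $W_m$ and of a permutation of $e_{m+1},\ldots,e_n$. By minimality, McMullen's inequality applies to the first factor. Hence $\lambda_m\leq\lambda(f)$ and $m=10$.

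Assume that $n>10$. The class $e_n$ is periodic under $f_*$. By the Riemann--Roch formula, one of the classes $e_n$ and $K_X-e_n$ contains an effective divisor $D$. We have $K_X\cdot D=-1$ in the first case and $K_X\cdot D=10-n$ in the second. So some component $E$ of $D$ satisfies $K_X\cdot E<0$.

A periodic class is orthogonal to $\theta_+$ and $\theta_-$. As these two classes are nef, all the curves $f^j(E)$ are orthogonal to both. By the Hodge index theorem, these curves span a negative definite lattice. Therefore they are $(-1)$-curves, they are pairwise disjoint, and there are finitely many of them. Contracting them contradicts the choice of $X$.

So $n=10$, and $\lambda(f)$ is a Salem number of degree at most $10$. This gives the last assertion.
\end{proof}

We say that a pair $(X,f)$ as in the proposition is \emph{of type} $S_1$ or $S_2$. For such a pair, $\Pic(X)=\ZZ K_X\oplus\EE_{10}$ and $K_X^2=-1$. Since $S_1$ and $S_2$ are irreducible, no nonzero vector of $\EE_{10}$ is orthogonal to $\theta_+$ or to $\theta_-$.

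\begin{lem}\label{periodic}
Let $(X,f)$ be of type $S_1$ or $S_2$. There is at most one irreducible periodic curve $C$. If it exists, either $C\in|-K_X|$, or $C\in|-2K_X|$ and $C$ is smooth and rational. Every member of $|-K_X|$ is reduced, irreducible and invariant.
\end{lem}

\begin{proof}
An irreducible curve orthogonal to $\theta_+$ has class $-mK_X$ with $m\geq1$. Its arithmetic genus is $1-m(m-1)/2$, so $m\leq2$, and the genus is $0$ if $m=2$. Two distinct curves of this kind would have a negative intersection number. Finally, periodic curves and components of anticanonical divisors are orthogonal to $\theta_+$.
\end{proof}

\subsection{The action on the Picard group}\label{lattice}

Put $\oo_i=\ZZ[x]/(S_i)$ and $y=x+x^{-1}$. Then $S_i(x)=x^5R_i(y)$, where
\begin{equation}\label{trace}
R_1(y)=(y+1)(y^2-1)(y^2-4)-1,\qquad R_2(y)=y(y^2-1)(y^2-4)-1 .
\end{equation}
The discriminants of $R_1$ and $R_2$ are the primes $36497$ and $38569$. We denote the cyclotomic polynomials by $\Phi_m$.

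\begin{lem}\label{units}
The element $\Phi_m(x)$ is a unit of $\oo_1$ for $m=1,2,3,5,6$, and a unit of $\oo_2$ for $m=1,2,3,4,6$. Besides, $\oo_1/(x^2+1)\simeq\FF_9$.
\end{lem}

\begin{proof}
By (\ref{trace}), $y\pm1$ and $y\pm2$ are units in both rings, and $y$ is a unit of $\oo_2$. Since $R_1\equiv y+2$ modulo $y^2+y-1$, the element $y^2+y-1=x^{-2}\Phi_5(x)$ divides a unit of $\oo_1$. The last assertion follows from $R_1(0)=3$.
\end{proof}

The next statement is an application of the usual description of isometries of lattices by Hermitian forms (\emph{see} \cite{GM}).

\begin{pro}\label{conj}
For $i=1,2$, the elements of $W_{10}$ with characteristic polynomial $S_i$ on $\EE_{10}$ form a single conjugacy class. Each of them makes $\EE_{10}$ a free $\oo_i$-module of rank one.
\end{pro}

\begin{proof}
Let $c$ be a cyclic permutation of $e_1,\ldots,e_{10}$ in which $e_1,e_2,e_3$ are separated by gaps $n_1,n_2,n_3$, with $n_1+n_2+n_3=10$. The characteristic polynomial of $c\,r_0$ on $\EE_{10}$ is
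\[
x^{10}+1+\sum_{j=1}^3\big(x^{n_j}+x^{10-n_j}\big)-\sum_{j=1}^9x^j
\]
(\emph{see} \cite{BK1,Di}). The gaps $(1,1,8)$ and $(1,2,7)$ give $S_1$ and $S_2$. So both sets are nonempty.

We now drop the index $i$. Let $F=\QQ(x)$ and $F_0=\QQ(y)$, and let $a\mapsto\bar a$ be the involution of $F/F_0$. The discriminant of $R$ is prime and $y^2-4$ is a unit. Hence $\oo$ is the ring of integers of $F$, and $F/F_0$ is unramified at all finite places. The root discriminant of $F$ is at most $38569^{1/5}<8.3$. Every number field of degree at least $20$ has root discriminant larger than $9$ (\emph{see} \cite{Od}). So $F$ is its own Hilbert class field, and $\oo$ is principal.

An isometry with characteristic polynomial $S$ therefore identifies $\EE_{10}$ with $\oo$, endowed with a form $\Tr_{F/\QQ}(h\,a\bar b)$ where $h\in F_0$. By unimodularity, $h$ generates the inverse different. We have $F\otimes\mathbb{R}=\mathbb{R}^2\times\CC^4$, and the factor $\mathbb{R}^2$ has signature $(1,1)$. Thus $h$ is negative at the four real places of $F_0$ which become complex in $F$.

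Let $h'$ be associated with a second isometry. The unit $h'/h$ is a local norm at every place, so $h'/h=u\bar u$ with $u\in F$, by Hasse's norm theorem. The ideal $(u)$ has trivial relative norm, hence is of the form $(b/\bar b)$. After replacing $u$ by $u\bar b/b$, we may assume that $u$ is a unit. Multiplication by $u$ then conjugates the two isometries in $\{\pm1\}\times W_{10}$, and so they are conjugate in $W_{10}$.
\end{proof}

\section{Surfaces with an irreducible curve in $|-K_X|$ or $|-2K_X|$}

In this section $X$ is a blowup of $\PP^2$ at ten points, which contains an irreducible curve $C$ of class $-K_X$ or $-2K_X$. The contents of \S\ref{bases} and \S\ref{periods} are classical in the anticanonical case \cite{Lo,Ha,Mc3}. We include proofs because we need them in all characteristics.

\subsection{Geometric bases}\label{bases}

Every irreducible curve $D\neq C$ satisfies $K_X\cdot D\leq0$. By adjunction $D^2\geq-2$. If $D^2=-2$, then $D$ is a $(-2)$-curve, it is disjoint from $C$, and its class is a root.

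\begin{lem}\label{geom}
A marking of $X$ is geometric if and only if all the $(-2)$-curves are positive roots for it.
\end{lem}

\begin{proof}
In a geometric basis, a $(-2)$-curve either has positive degree or has class $e_i-e_j$ with $i<j$. So it is positive.

Let $\mathcal{B}$ be a geometric basis. We claim that if $\alpha_i$ is not the class of a $(-2)$-curve, then $r_i\mathcal{B}$ is geometric. Note that lines and exceptional curves differ from $C$, so their strict transforms have square at least $-2$.

If $i\geq1$, the point $p_{i+1}$ is not on the exceptional curve of $p_i$, since the strict transform of this curve would then have class $\alpha_i$. Hence the two blowups can be exchanged. If $i=0$, the points $p_1,p_2,p_3$ are not aligned, for the same reason, and $p_2,p_3$ are not both proximate to $p_1$. So they are the base points of a quadratic transformation. Since $r_0$ fixes $e_j-e_l$ for $1\leq j,l\leq3$, the geometric basis given by this transformation can be ordered as $r_0\mathcal{B}$. This proves the claim.

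Now let $\mathcal{B}'\neq\mathcal{B}$ be a marking for which all $(-2)$-curves are positive. Some simple root $\alpha_i$ of $\mathcal{B}$ is negative for $\mathcal{B}'$, and so is not a $(-2)$-curve. Then $r_i\mathcal{B}$ is geometric, and it is closer to $\mathcal{B}'$ for the word metric of $W_{10}$. We conclude by induction.
\end{proof}

\subsection{Periods}\label{periods}

Assume here that $C\in|-K_X|$, and fix a geometric basis. The curve $C$ maps isomorphically onto a plane cubic, and each $p_i$ corresponds to a smooth point of $C$, which we still denote by $p_i$. The \emph{period} is the restriction homomorphism
\[
\rho\colon\EE_{10}\to\Pic^0(C).
\]
It vanishes on $(-2)$-curves. We need the following partial converse.

\begin{lem}\label{nodal}
Let $\beta$ be $\alpha_0$, or $e_i-e_j$ with $1\leq i<j$. If $\rho(\beta)=0$, then $\beta$ is a sum of classes of $(-2)$-curves.
\end{lem}

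\begin{proof}
If $\rho(\alpha_0)=0$, some line cuts out $p_1+p_2+p_3$ on $C$, and its strict transform has class $\alpha_0$. If $\rho(e_i-e_j)=0$, then $p_i=p_j$ on $C$. The centers which correspond to one point of $C$ form a chain of infinitely near points. If $p_a,p_b$ are consecutive in this chain, $e_a-e_b$ is the class of a $(-2)$-curve.
\end{proof}

Suppose that $C$ is cuspidal. Its smooth locus is an affine line, and its automorphisms are the affine maps. A coordinate $z$ on this line identifies $\Pic^0(C)$ with $k$, by $\sum n_iq_i\mapsto\sum n_iz(q_i)$. So $\rho$ can be viewed as a homomorphism to $k$, defined up to a nonzero scalar.

\begin{lem}\label{torelli}
Every nonzero homomorphism $\rho\colon\EE_{10}\to k$ is the period of a surface with a geometric basis and a cuspidal anticanonical curve, all defined over the field generated by the values of $\rho$. If two such surfaces have proportional nonzero periods, there is a unique isomorphism between them which respects the bases.
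\end{lem}

\begin{proof}
The surface and its basis are determined by the coordinates $z_i$ of the points $p_i$ and by the line bundle $\OO_C(e_0)$, which embeds $C$ in the plane. This line bundle is determined by the sum $s$ of the coordinates of three aligned points. All values of $(s,z_1,\ldots,z_{10})$ occur. After a translation $z_1=0$, and these data are then equivalent to the numbers
\[
\rho(\alpha_0)=s-z_1-z_2-z_3,\qquad\rho(\alpha_i)=z_i-z_{i+1}.
\]
Rescaling $z$ multiplies $\rho$ by a scalar. This proves everything except uniqueness.

An automorphism which respects the basis comes from a projective transformation preserving the cubic. On $C$ it is an affine map which fixes $z_1$, and its linear part is $1$ because $\rho\neq0$. So it is the identity.
\end{proof}

\subsection{The Coxeter element}\label{coxeter}

Let $w=r_1r_2\cdots r_9\,r_0$. The product $r_1\cdots r_9$ is the cyclic permutation $e_1\mapsto e_2\mapsto\cdots\mapsto e_{10}\mapsto e_1$, so the characteristic polynomial of $w$ is $S_1$. This expression of $w$ is reduced. Hence the positive roots $\beta$ such that $w^{-1}\beta$ is negative are the ten elements of
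\[
B=\{\gamma,\ e_1-e_2,\ e_1-e_3,\ \ldots,\ e_1-e_{10}\},\qquad\text{where }\gamma=e_0-e_2-e_3-e_4 .
\]
We have $\gamma=\alpha_0+\alpha_1+\alpha_2+\alpha_3$, and
\[
w\alpha_0=-\gamma,\qquad w\alpha_3=\alpha_4+\gamma,\qquad w\alpha_9=-(\alpha_1+\cdots+\alpha_9),\qquad w\alpha_j=\alpha_{j+1}\ \text{ otherwise}.
\]
Write $[j]=1+x+\cdots+x^{j-1}$ and $b=x^4-x^2-x$, so that $S_1=b\,[7]+[2][3]$. Define $\chi\colon\EE_{10}\to\oo_1$ by
\[
\chi(\alpha_0)=-[3],\qquad\chi(\alpha_j)=x^{j-1}[2]\quad(1\leq j\leq3),\qquad\chi(\alpha_j)=x^{j-4}b\quad(4\leq j\leq9).
\]
The formulas above give $\chi(wv)=x\chi(v)$. By Lemma \ref{units}, $[2]$, $[3]$, $[5]$ and $[6]$ are units. So is $[7]$, since $b\,[7]=-[2][3]$ in $\oo_1$. In particular $\chi$ is onto, hence an isomorphism. Its values on $B$ are
\begin{equation}\label{values}
\begin{gathered}
\chi(\gamma)=x[3],\qquad\chi(e_1-e_2)=[2],\qquad\chi(e_1-e_3)=[2]^2,\\
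\chi(e_1-e_j)=x^{j-4}\,\frac{[2][3][11-j]}{[7]}\qquad(4\leq j\leq10).
\end{gathered}
\end{equation}
These computations yield:

\begin{lem}\label{inv}
\begin{itemize}
\item[(i)] The element $\chi(e_1-e_7)$ is a unit times $x^2+1$. For all other $\beta$ in $B$, $\chi(\beta)$ is a unit.
\item[(ii)] For every root $\beta$, the sequence $(w^n\beta)_{n\in\ZZ}$ changes sign at most once.
\end{itemize}
\end{lem}

\begin{proof}
The first point follows from (\ref{values}) and from $[4]=[2](x^2+1)$. For the second, embed $\oo_1$ in $\mathbb{R}$ by $x\mapsto\lambda_{10}$. Then $\chi$ is positive on $B$, and its sign is constant along each orbit of $w$. If the sequence passes from a negative root to a positive one, it meets $B$, so $\chi(\beta)>0$. If it passes from a positive root to a negative one, it meets $-B$, so $\chi(\beta)<0$. The two cannot both happen.
\end{proof}

\begin{pro}\label{standard}
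Let $(X,f)$ be of type $S_1$, and assume that $f$ has a periodic curve. Then $X$ has a geometric basis in which $f_*=w$.
\end{pro}

\begin{proof}
By Lemma \ref{periodic}, $X$ satisfies the assumption of this section. By Proposition \ref{conj}, there is a marking in which $f_*=w$. Let $\beta$ be the class of a $(-2)$-curve. The numbers $\theta_\pm\cdot\beta$ are nonnegative and nonzero. Hence $\lambda_{10}^{-|n|}w^n\beta$ converges to a positive multiple of $\theta_\pm$ as $n\to\pm\infty$. Since $W_{10}$ preserves the positive cone, $e_0\cdot\theta_\pm>0$. So $w^n\beta$ is a positive root for $|n|$ large, and $\beta$ is positive by Lemma \ref{inv} (ii). Lemma \ref{geom} shows that the marking is geometric.
\end{proof}

\section{Existence of an anticanonical curve}

The main result of this section is:

\begin{thm}\label{anti}
Let $(X,f)$ be of type $S_1$, or of type $S_2$ in characteristic zero. Then $|-K_X|$ is not empty.
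\end{thm}

We argue by contradiction, and assume throughout the section that $|-K_X|=\emptyset$.

\subsection{Fixed point formulas}

Let $g$ be an automorphism of $X$ whose fixed scheme $\Fix(g)=\operatorname{Spec}A$ is finite. The dimension of the algebra $A$ is the Lefschetz number
\[
L(g)=3+\operatorname{tr}(g_*|_{\EE_{10}}).
\]
Newton's identities give the following values.
\begin{equation}\label{lef}
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
L(f^n),\ \text{type }S_1&2&4&5&4&7&7\\
L(f^n),\ \text{type }S_2&3&3&3&7&8&9
\end{array}
\end{equation}

Choose local coordinates $z=(z_1,z_2)$ at each fixed point. The jacobian matrix of $g$ defines an element $J$ of $\mathrm{M}_2(A)$. Put
\[
d=\det J,\qquad t=\operatorname{tr}J,\qquad u=\det(1-J)=1-t+d .
\]
Let $\tau_g\colon A\to k$ be the sum of Grothendieck residues
\[
\tau_g(a)=\sum_{p}\Res_p\begin{bmatrix}a\,\mathrm{d}z_1\wedge\mathrm{d}z_2\\ z_1-g^*z_1,\ z_2-g^*z_2\end{bmatrix}.
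\]
The Lefschetz formula for coherent sheaves, in the form which allows multiple fixed points, states that
\[
\sum_i(-1)^i\operatorname{tr}\big(g^*|\mathrm{H}^i(X,mK_X)\big)=\tau_g(d^m)\qquad(m\in\ZZ).
\]
It holds in every characteristic (\cite[\S6]{SGA}; \emph{see} \cite{To} for the complex case). The left-hand side is $1$ for $m=0$ and $m=1$. We have $\chi(X,-K_X)=K_X^2+1=0$, and $\mathrm{H}^0(X,-K_X)=\mathrm{H}^2(X,-K_X)=0$. So $-K_X$ has no cohomology, and by Serre duality neither has $2K_X$. Therefore
\begin{equation}\label{moments}
\tau_g(d^{-1})=0,\qquad\tau_g(1)=1,\qquad\tau_g(d)=1,\qquad\tau_g(d^2)=0 .
\end{equation}
We will also use the transformation law for residues, and the trace formula
\begin{equation}\label{tr}
\tau_g(ua)=\Tr_{A/k}(a)\qquad(a\in A).
\end{equation}
Both can be found in \cite[III \S9]{RD}.

\begin{lem}\label{quad}
If $d$ is annihilated by a monic polynomial of degree $2$ with coefficients in $k$, this polynomial is $T^2-T+1$.
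\end{lem}

\begin{proof}
Suppose that $d^2-ad+b=0$. Apply $\tau_g$ to this relation multiplied by $d^{-1}$, and then to the relation itself. By (\ref{moments}) we get $a=1$ and $b=a$.
\end{proof}

The next lemma is a scheme-theoretic version of a computation of Shub and Sullivan \cite{SS}.

\begin{lem}\label{iterate}
Assume that $\Fix(g^n)$ is finite, and put $N=1+J+\cdots+J^{n-1}\in\mathrm{M}_2(A)$.
\begin{itemize}
\item[(i)] If $L(g^n)=L(g)$, then $\Fix(g^n)=\Fix(g)$, the matrix $N$ is invertible, and $\tau_{g^n}(a)=\tau_g(a/\det N)$.
\item[(ii)] If $N=0$, then $L(g^n)\geq4L(g)$.
\end{itemize}
\end{lem}

\begin{proof}
We work in the completed local ring at a fixed point of $g$. Let $I$ and $I_n$ be the ideals generated by the components of $\Delta=g(z)-z$ and of $\Delta_n=g^n(z)-z$. By Taylor's formula at first order and the chain rule,
\[
g^{j+1}(z)-g^j(z)=g^j(z+\Delta)-g^j(z)\equiv J^j\Delta\pmod{I^2}.
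\]
Hence $\Delta_n=M\Delta$ for a matrix $M$ congruent to $N$ modulo $I$.

In case (i), the inclusion $\Fix(g)\subset\Fix(g^n)$ is an equality since the lengths agree. So $I_n=I$. As $I/I^2$ is free on the components of $\Delta$, the matrix $N$ is invertible. The formula for $\tau_{g^n}$ is then the transformation law.

In case (ii), $I_n\subset I^2$. The ideals $I$ and $I_n$ are generated by systems of parameters in a regular local ring, so their colengths are their Hilbert--Samuel multiplicities. These satisfy $e(I_n)\geq e(I^2)=4e(I)$. We conclude by summing over the fixed points of $g$.
\end{proof}

\subsection{First step: curves of fixed points}

By Lemma \ref{periodic}, the only possible periodic curve is a smooth rational curve $C\in|-2K_X|$.

\begin{lem}\label{finite1}
If $(X,f)$ is of type $S_1$, then $\Fix(f^6)$ is finite.
\end{lem}

\begin{proof}
Otherwise $C$ exists and $f^6$ fixes it pointwise. Take the geometric basis of Proposition \ref{standard}. The lines through $p_1$ define a morphism $\pi\colon X\to\PP^1$ with fibers of class $F=e_0-e_1$. One computes $w^3F=e_0-e_4$, and then
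\begin{gather*}
w^4F=2e_0-e_2-e_3-e_4-e_5,\qquad w^5F=2e_0-e_3-e_4-e_5-e_6,\\
w^6F=3e_0-e_2-e_3-2e_4-e_5-e_6-e_7 .
\end{gather*}
So $F\cdot w^6F=3$, and the morphism $(\pi,\pi\circ f^{-6})\colon X\to\PP^1\times\PP^1$ is dominant. The pullback of the diagonal is an effective divisor of class $F+w^6F$ which contains $C$. As $F$ is nef, we get $3\geq F\cdot C=4$, which is absurd.
\end{proof}

For the second type we use the reduction modulo $2$ which Oguiso applied to Enriques surfaces \cite{Og}.

\begin{lem}\label{finite2}
If $(X,f)$ is of type $S_2$ and $k$ has characteristic zero, then $f$ has no periodic curve.
\end{lem}

\begin{proof}
We may assume that $k=\CC$. If $C$ exists, the double cover $Y$ of $X$ branched along $C$ is a K$3$ surface, and $f$ lifts to $Y$. Let $M\subset\mathrm{H}^2(Y,\ZZ)$ be the lattice fixed by the covering involution. It has rank $11$. Since the fixed locus is a single rational curve, its discriminant is $2^{11}$ \cite[\S4]{Ni}. So $M$ is the pullback of $\Pic(X)$.

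The lattice $M^\perp$ has rank $11$, and its discriminant group is isomorphic to that of $M$, which is $(\ZZ/2\ZZ)^{11}$. This gives an equivariant isomorphism $M^\perp/2M^\perp\simeq\Pic(X)/2\Pic(X)$. Now $M^\perp$ has signature $(2,9)$, and the lift of $f$ preserves the positive plane defined by the holomorphic $2$-form. Hence it has finite order on $M^\perp$. It follows that every root $\delta$ of $S_2$ in $\overline{\FF}_2$ is a root of a cyclotomic polynomial of degree at most $11$.

On the other hand, $R_2\equiv y^5+y^3+1$ is irreducible modulo $2$. So $\delta^{32}=\delta^{\pm1}$ and $\delta\notin\FF_4$, and the order of $\delta$ is $11$, $31$ or $33$. The last two orders require degree at least $20$. The first one is impossible because $\Phi_{11}$ is irreducible modulo $2$ and is not congruent to $S_2$.
\end{proof}

\subsection{Second step: multipliers}

From now on $A$, $J$, $d$, $t$, $u$ and $\tau$ are those of $g=f$.

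\begin{proof}[Proof of Theorem \ref{anti} for the type $S_1$]
By Lemma \ref{finite1} and (\ref{lef}), $A$ has dimension $2$. By Lemma \ref{quad}, the characteristic polynomial of multiplication by $d$ is $T^2-T+1$. In particular $\Tr_{A/k}(d)=1$. The matrix
\[
\begin{pmatrix}\tau(1)&\tau(d)\\\tau(d)&\tau(d^2)\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}
\]
is invertible, so an element $a$ of $A$ is determined by $\tau(a)$ and $\tau(ad)$. By (\ref{tr}) these two numbers are $2$ and $1$ for $a=u$. By (\ref{moments}) they are the same for $a=1+d$. Thus $u=1+d$, that is $t=0$.

The Cayley--Hamilton theorem now gives $J^2=-d$, whence
\[
1+J+\cdots+J^5=(1+J)(1+J^2+J^4)=(1+J)(1-d+d^2)=0 .
\]
By Lemma \ref{iterate} (ii), $L(f^6)\geq8$. But $L(f^6)=7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti} for the type $S_2$]
By Lemma \ref{finite2}, all the schemes $\Fix(f^n)$, $n\geq1$, are finite. By (\ref{lef}), $A$ has dimension $3$, and $f$, $f^2$ and $f^3$ have the same fixed scheme. Let $P=T^3-aT^2+bT-c$ be the characteristic polynomial of multiplication by $d$, so that $c\neq0$. Applying $\tau$ to $d^{-1}P(d)=0$ gives $a=b$. The same argument for $f^2$ and $f^3$ gives the same equality for the characteristic polynomials of $d^2$ and $d^3$:
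\[
a^2-2a=a^2-2ac,\qquad a^3-3a^2+3c=a^3-3a^2c+3c^2 .
\]
So $a(c-1)=0$ and $(a^2-c)(c-1)=0$, and therefore $c=1$. With $\mu=a-1$ we obtain
\[
P=(T-1)(T^2-\mu T+1).
\]
As $1$ is not a root of $T^2-T+1$, Lemma \ref{quad} shows that $P$ is the minimal polynomial of $d$. Hence $A=k[T]/(P)$.

For a polynomial $Q$, the trace of $Q(d)$ is the coefficient of $T^{-1}$ in the expansion of $QP'/P$ at infinity. Since $(T^2-\mu T)/P=T^{-1}+T^{-2}+O(T^{-4})$, the relations (\ref{moments}) show that $\tau(Q(d))$ is the coefficient of $T^{-1}$ in $Q\,(T^2-\mu T)/P$. So (\ref{tr}) reads
\begin{equation}\label{u}
u\,(d^2-\mu d)=P'(d).
\end{equation}
Put $v=\det(1+J)=2+2d-u$. By Lemma \ref{iterate} (i), and by (\ref{moments}) for $f^2$, the element $v$ is a unit and
\begin{equation}\label{v}
\tau(1/v)=1 .
\end{equation}

Suppose first that $\mu=2$, and put $\varepsilon=d-1$, so that $\varepsilon^3=0$. Then (\ref{u}) gives $u=-3\varepsilon^2$, and $1/v=(2-\varepsilon-\varepsilon^2)/8$. As $\tau(\varepsilon)=0$ and $\tau(\varepsilon^2)=-1$, we get $\tau(1/v)=3/8$. This contradicts (\ref{v}).

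So $\mu\neq2$, and $A=k\times A'$ with $A'=k[T]/(T^2-\mu T+1)$. On the first factor $d=1$, and (\ref{u}) gives $\mu\neq1$ and
\[
u=\frac{\mu-2}{\mu-1},\qquad v=\frac{3\mu-2}{\mu-1}.
\]
On $A'$ it gives $u=(2-\mu)(1+d)$ and $v=\mu(1+d)$. Since $v$ is a unit, $\mu\notin\{0,-2,2/3\}$ and $u$ is a unit. Using $(1+d)^2=(\mu+2)d$ in $A'$, we find
\[
\tau(1/v)=\Tr_{A/k}\Big(\frac1{uv}\Big)=\frac{(\mu-1)^2}{(\mu-2)(3\mu-2)}-\frac1{\mu^2-4}=\frac{\mu^2+2\mu-2}{(3\mu-2)(\mu+2)} .
\]
Thus (\ref{v}) means that $\mu^2+\mu-1=0$. In other words $\mu=\zeta+\zeta^{-1}$, where $\zeta$ is a primitive fifth root of unity.

There are then three simple fixed points. At the first one, $d=1$ and $t=\mu/(\mu-1)=\zeta^2+\zeta^{-2}$. At the other two, $d=\zeta^{\pm1}$ and $t=(\mu-1)(1+d)=d^2+d^4$. In each case the eigenvalues of $J$ are two distinct primitive fifth roots of unity, so $1+J+\cdots+J^4=0$. By Lemma \ref{iterate} (ii), $L(f^5)\geq12$. But $L(f^5)=8$.
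\end{proof}

\section{Conjugacy classes}

\subsection{Algebraically closed fields}

Let $(X,f)$ be of type $S_1$, or of type $S_2$ in characteristic zero. By Theorem \ref{anti} and Lemma \ref{periodic}, $X$ carries an invariant irreducible curve $C\in|-K_X|$, which is its only periodic curve.

\begin{pro}\label{cusp}
The curve $C$ is cuspidal and the period $\rho$ is nonzero. The map $f$ has an eigenform, unique up to a scalar, and $\rho\circ f_*=\delta(f)\rho$. If $(X,f)$ is of type $S_i$, then $S_i(\delta(f))=0$ and $\delta(f)^2\neq-1$.
\end{pro}

\begin{proof}
Choose a geometric basis, with $f_*=w$ for the type $S_1$ (Proposition \ref{standard}). If $\rho=0$, each simple root is a sum of $(-2)$-curves by Lemma \ref{nodal}. Then $f_*$ sends all the simple roots to positive roots, so $f_*=1$, which is false.

Next we show that $\rho$ does not vanish on $\Phi_m(f_*)\EE_{10}$ for $m\in\{1,2,3,4,6\}$. By Lemma \ref{units} this sublattice is all of $\EE_{10}$, except for the type $S_1$ and $m=4$. In that case it contains $e_1-e_7$, by Lemma \ref{inv} (i). If $\rho(e_1-e_7)=0$, then $e_1-e_7$ is a sum of $(-2)$-curves by Lemma \ref{nodal}, and so is its image by $f_*^{-1}$. This is impossible, because $w^{-1}(e_1-e_7)$ is a negative root.

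The homomorphism $\rho$ commutes with the action of $f$. An automorphism of the multiplicative group or of an elliptic curve, as an algebraic group, is annihilated by one of these five cyclotomic polynomials. So $C$ is neither nodal nor smooth.

Thus $C$ is cuspidal, and $f$ acts on its smooth locus by an affine map with linear part $\delta$. We have $\rho\circ f_*=\delta\rho$. This implies $S_i(\delta)=0$, and the case $m=4$ above gives $\delta^2\neq-1$.

Let $\eta$ be a rational $2$-form with divisor $-C$. It is an eigenform. Its residue along $C$ is a nonzero multiple of $\mathrm{d}z$, so $f^*\eta=\delta\eta$. The divisor of any eigenform is invariant, hence supported on $C$, hence equal to $-C$. So $\eta$ is unique up to a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{ten} and \ref{cusp} give the first assertions, and show that the map $f\mapsto\delta(f)$ takes its values in the required set.

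Let $(X,f)$ and $(X',f')$ be of type $S_1$, with $\delta(f)=\delta(f')=\delta$. Choose geometric bases in which $f_*$ and $f'_*$ are equal to $w$. Let $\chi_\delta\colon\EE_{10}\to k$ be the composition of $\chi$ with the evaluation $x\mapsto\delta$. Since $\chi$ is an isomorphism, every homomorphism $\rho$ with $\rho\circ w=\delta\rho$ is a multiple of $\chi_\delta$. So the two periods are proportional, and Lemma \ref{torelli} provides an isomorphism $\varphi\colon X\to X'$ which respects the bases. The automorphisms $f$ and $\varphi^{-1}f'\varphi$ have the same action on $\Pic(X)$. By the uniqueness in that lemma, they are equal. This proves injectivity.

Conversely, let $\delta$ be a root of $S_1$ with $\delta^2\neq-1$. Let $X$ be the surface with period $\chi_\delta$, and let $\mathcal{B}$ be its geometric basis. By Lemma \ref{inv} (i), $\chi_\delta$ does not vanish at any element of $B$. A $(-2)$-curve $\beta$ is therefore a positive root outside $B$, and so $w^{-1}\beta$ is positive. By Lemma \ref{geom}, the marking $w\mathcal{B}$ is geometric. Its period is $\chi_\delta\circ w=\delta\chi_\delta$. By Lemma \ref{torelli}, there is an automorphism $f$ of $X$ which sends $\mathcal{B}$ to $w\mathcal{B}$. It satisfies $\lambda(f)=\lambda_{10}$ and $\delta(f)=\delta$.

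It remains to count. Since $R_1(\pm2)=-1$, each root of $R_1$ gives two distinct roots of $S_1$. As the discriminant of $R_1$ is the prime $36497$, this polynomial has four distinct roots in that characteristic and five otherwise. By Lemma \ref{units}, the condition $\delta^2\neq-1$ removes two roots in characteristic $3$ and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{ten}, a dynamical degree strictly between $\lambda_{10}$ and $\lambda_{11}$ is equal to $\lambda'$. Fix an element $w'$ of $W_{10}$ with characteristic polynomial $S_2$, and let $\delta$ be a root of $S_2$. By Proposition \ref{conj}, there is a nonzero homomorphism $\rho_\delta\colon\EE_{10}\to k$ with $\rho_\delta\circ w'=\delta\rho_\delta$, and it is unique up to a scalar. It is injective, because $S_2$ is irreducible and $k$ has characteristic zero. A surface with injective period has no $(-2)$-curve, so all its markings are geometric.

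Let $(X,f)$ be of type $S_2$. In a marking where $f_*=w'$, its period is $\rho_{\delta(f)}$ by Proposition \ref{cusp}, and this marking is geometric. As before, Lemma \ref{torelli} shows that $\delta(f)$ determines $(X,f)$. Conversely, on the surface with period $\rho_\delta$, the bases $\mathcal{B}$ and $w'\mathcal{B}$ are geometric and have proportional periods. So $w'$ is induced by an automorphism $f$, and $\delta(f)=\delta$.
\end{proof}

\subsection{Fields of definition}\label{descent}

The descent relies on the following property of centralizers.

\begin{lem}\label{central}
Let $(X,f)$ be as in Proposition \ref{cusp}. Every birational map $\varphi$ of $X$ which commutes with $f$ is an automorphism. If $\varphi$ has finite order, it is the identity.
\end{lem}

\begin{proof}
Let $p\colon Z\to X$ be the blowup of the base points of $\varphi$, and put $q=\varphi\circ p$. The automorphism $f$ lifts to $Z$, and its lift permutes the curves contracted by $q$. Suppose that $Z\neq X$. Then $q$ contracts a $(-1)$-curve $E$, which is not contracted by $p$. The curve $p(E)$ is periodic, so it is $C$. But $C$ is singular and $C^2=-1$, so a smooth strict transform of $C$ has square at most $-5$. Hence $Z=X$, and $\varphi$ is an automorphism.

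If $\varphi$ has finite order, it acts on $\EE_{10}\simeq\oo_i$ as multiplication by a root of unity. This root is $\pm1$ because $\oo_i$ has a real embedding, and it is $1$ because $\varphi$ preserves the nef cone. We conclude by Lemma \ref{torelli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
We treat (i) and (ii) together. Let $g$ in $\Bir(\PP^2_k)$ have the given dynamical degree, and compute $\delta=\delta(g)$ over an algebraic closure $\bar k$. By uniqueness of the eigenform, $\delta$ is fixed by $\mathrm{Aut}(\bar k/k)$. It is algebraic over the prime field, hence separable over $k$. So $\delta$ lies in $k$.

Conversely, let $\delta\in k$ be a root as in the statement. It generates a subfield $k_0$ which is finite or a number field, and so is perfect. Let $(X,f)$ be the pair with $\delta(f)=\delta$ constructed above, over an algebraic closure of $k_0$. By Lemma \ref{torelli}, $X$ and its geometric basis are defined over $k_0$. An automorphism of $X$ is determined by its action on $\Pic(X)$, so it is Galois invariant. Hence all automorphisms of $X$, and $f$ in particular, are defined over $k_0$. This proves the existence statements.

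Finally, assume that $k$ is perfect, and let $g$ in $\Bir(\PP^2_k)$ have the given dynamical degree, with $\delta(g)=\delta$. There is a birational map $\psi\colon\PP^2\dashrightarrow X$ over $\bar k$ such that $\psi g\psi^{-1}=f$. For $\sigma$ in $\mathrm{Gal}(\bar k/k)$, the map $c_\sigma=\psi\circ\sigma(\psi)^{-1}$ commutes with $f$. By Lemma \ref{central} it is an automorphism of $X$, and so it is Galois invariant. The cocycle $\sigma\mapsto c_\sigma$ is therefore a homomorphism. Its image is finite, hence trivial by the same lemma. Thus $\psi$ is defined over $k$, and $\delta$ determines the conjugacy class of $g$ in $\Bir(\PP^2_k)$.

The last assertion of the theorem follows from Proposition \ref{ten}, since $S_1$ and $S_2$ are irreducible of degree $10$.
\end{proof}

\begin{rem}
The group $\Bir(\PP^2_{\mathbb{R}})$ has exactly two conjugacy classes of dynamical degree $\lambda_{10}$, and they are inverse to each other. Lehmer's number occurs over $\FF_{23}$, with $\delta=-4$. It does not occur over $\FF_9$, although $S_1$ has two roots in this field.
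\end{rem}

\subsection{Two questions}

Over $\CC$, the smallest dynamical degree of a rational surface automorphism with positive entropy and no invariant curve lies between $\lambda_{11}$ and $\lambda_{14}$. The lower bound follows from the proof of Proposition \ref{ten} and from Theorem \ref{anti}, and the upper bound is \cite[Th. 4.2]{BK2}. We do not know its exact value. Nor do we know the smallest dynamical degree larger than $1$ in $\Bir(\PP^2_\QQ)$.

\end{document}
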